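\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage[unicode,colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Exact asymptotics of best polynomial approximation\\ on planar sets with several components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

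\begin{abstract}
\noindent
The error of best polynomial approximation to a function $f$ on a compact set $K\subset\bbC$ is
\[
E_n(f)=\min\Big\{\max_K|f-P| : P\text{ is a polynomial of degree at most }n\Big\}.
\]
For holomorphic $f$, the Bernstein--Walsh theorem determines its exponential rate $e^{-n\alpha}$. Fuchs studied the finer behavior when $K$ has several components and $f$ is piecewise analytic, and Eremenko and Yuditskii found the exact asymptotics for the sign function on two real intervals. We solve this problem in the complex plane. Let $K$ be a finite union of disjoint continua with connected complement, and let $f$ be entire, meromorphic or algebraic on each of them. We show that $E_n(f)$ has the exact order $n^{-\kappa}e^{-n\alpha}$, with an explicit $\kappa$ and without any assumption on the boundary. If $\partial K$ has finite length, then $n^{\kappa}e^{n\alpha}E_n(f)$ is asymptotic to a quasi-periodic sequence, which is given by an extremal problem in the exterior domain. This covers all systems of rectifiable Jordan regions and arcs. For the sign function on two Jordan regions, the sequence is a multiple of a quotient of theta functions.
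\end{abstract}

\section{Introduction}
Let $K=K_1\cup\dots\cup K_p$ be a union of disjoint continua in $\bbC$, none of them a single point, such that $\Omega=\overline{\bbC}\setminus K$ is connected. We are interested in the behavior for large $n$ of
\begin{align*}
E_n(f)=\min\{\|f-P\|_K : P\in\mathcal P_n\},
\end{align*}
where $\|\cdot\|_K$ is the supremum norm and $\mathcal P_n$ is the space of polynomials of degree at most $n$. Let $g(z,w)$ be the Green function of $\Omega$. We write $g=g(\cdot,\infty)$, extend $g$ by zero to $K$, and put $G_t=\{g<t\}$ and $L_t=\{g=t\}$. If $f$ is holomorphic near $K$ and is not the restriction of an entire function, there is a largest $\alpha\in(0,\infty)$ such that $f$ extends holomorphically to $G_\alpha$. The Bernstein--Walsh theorem \cite{Wal69} says that
\begin{align}\label{BW}
\limsup_{n\to\infty}E_n(f)^{1/n}=e^{-\alpha}.
\end{align}

It is a classical problem to replace \eqref{BW} by an asymptotic formula. Bernstein \cite{Ber26} did so for $(a-x)^s$ on an interval, and results for a single region of the plane go back to Al'per \cite{Alp59}. When $K$ has several components, the basic example is a function that is constant on each of them, or more generally a \emph{piecewise entire} function, equal to an entire function $f_j$ on $K_j$. The continuation of $f$ then stops at a critical point of $g$, where two of the pieces collide. This case was investigated by Fuchs \cite{Fuc78,Fuc80}. For the sign function on two intervals, his result is that $E_n(f)$ lies between two constant multiples of $n^{-1/2}e^{-n\alpha}$. Eremenko and Yuditskii obtained the exact asymptotics, first for two symmetric intervals \cite{EY07} and then, answering a question of Hayman and Stahl, for two arbitrary intervals \cite{EY11}. Their proofs describe the best approximant through its alternation points. To our knowledge, no such formula has been available for general sets off the real line, even if the components have analytic boundaries.

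Two difficulties arise in the plane. There is no alternation theorem, and the best approximants are not explicit. Moreover, $\Omega$ meets an arc from two sides, and the contributions of the two sides interact. For the related problem of Chebyshev polynomials, Widom \cite{Wid69} treated systems of smooth Jordan curves, while a single analytic arc was settled only recently by Buchecker, Eichinger, Rubin and Wennman \cite{BERW26}. We determine the asymptotics of $E_n(f)$ whenever $\partial K$ has finite length, and its exact order for every $K$ as above. Collisions may take place at several critical points of any multiplicity, and poles and branch points are allowed as well.

We need some notation. A multivalued meromorphic function on $\Omega$ is \emph{multiplicative} if its modulus is single-valued. Its unimodular multipliers along closed curves form its \emph{character}, an element of a torus $\Pi\cong\T^{p-1}$. An example is $\Phi=\exp(g+i\tilde g)$, where the tilde denotes a harmonic conjugate. We denote its character by $\chi_\Phi$, and the harmonic measure of $\partial K_j$ at $z\in\Omega$ by $\omega_j(z)$.

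Near $a\in L_\alpha$ there is a local coordinate $u$ with $\log(\Phi/\Phi(a))=u^m$, where $m=m(a)\ge1$, and $G_\alpha$ consists of the $m$ sectors $\Re u^m<0$. We say that $f$ is of \emph{power type} if, for every $a\in L_\alpha$, it is given in each of these sectors by a finite sum of terms $(z-a)^s\varphi(z)$ with $s\in\R$ and $\varphi$ holomorphic at $a$. Piecewise entire, meromorphic and algebraic functions are of power type. Let $A$ be the set of points of $L_\alpha$ to which $f$ does not extend holomorphically. It is finite and nonempty.

For $a\in A$ and small $\xi\notin[0,\infty)$, let $z_1(\xi),\dots,z_m(\xi)$ be the solutions of $u^m=\xi$. We continue $f(z_k(\xi))$ analytically from $\Re\xi<0$. For $\varphi$ holomorphic at $a$ there is a convergent expansion
\begin{align}\label{trace}
\sum_{k=1}^m f(z_k(\xi))\,\varphi(z_k(\xi))\,z_k'(\xi)=\sum_\sigma (D_{a,\sigma}\varphi)\,(-\xi)^{\sigma-1}.
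\end{align}
Here $\sigma$ runs through a real sequence increasing to infinity, and $D_{a,\sigma}\varphi$ is a linear combination of finitely many Taylor coefficients of $\varphi$ at $a$. We define
\begin{align}\label{kappa}
\kappa=\min\{\sigma\notin\{1,2,\dots\} : D_{a,\sigma}\ne0\text{ for some }a\in A\},\qquad
R_a(z)=\frac{1}{\Gamma(1-\kappa)}D_{a,\kappa}\Big(\frac1{\,\cdot\,-z}\Big).
\end{align}
We will see that $\kappa$ exists. Each $R_a$ is a polynomial in $1/(z-a)$ without constant term.

If $\partial K$ has finite length, that is, finite one-dimensional Hausdorff measure, then $\Omega$ meets almost every point of $\partial K$ from one or from two sides. A function $F$ that is holomorphic and bounded in $\Omega$ near $K$ has boundary values $F_+$ and $F_-$ from these sides, where we put $F_-=0$ at one-sided points. Details are given in Section 2. We use the norm
\begin{align}\label{norm}
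\|F\|_*=\operatorname*{ess\,sup}_{\partial K}\,(|F_+|+|F_-|),
\end{align}
which appears for a single arc in \cite{BERW26}. Fix a simply connected subdomain of $\Omega\setminus\{\infty\}$ containing $A$, and specify multiplicative functions by a branch on it. For $(\chi,\epsilon)\in\Pi\times\T^A$ let
\begin{align}\label{Lambda}
\Lambda(\chi,\epsilon)=\inf\|F\|_*,
\end{align}
where $F$ runs through the multiplicative functions with character $\chi$ that are bounded near $K$, have principal part $\epsilon_aR_a$ at every $a\in A$, and have no other poles.

\begin{theorem}\label{thm1}
Let $f$ be of power type. Then there are constants $0<c<C$ such that
\begin{align}\label{order}
c\,n^{-\kappa}e^{-n\alpha}\le E_n(f)\le C\,n^{-\kappa}e^{-n\alpha},\qquad n\ge1.
\end{align}
If $\partial K$ has finite length, then $\Lambda$ is positive and continuous on the torus $\Pi\times\T^A$, and
\begin{align}\label{main}
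E_n(f)=\big(\Lambda(\gamma^n)+o(1)\big)\,n^{-\kappa}e^{-n\alpha},\qquad
\gamma=\Big(\chi_\Phi^{-1},\big(e^\alpha/\Phi(a)\big)_{a\in A}\Big).
\end{align}
\end{theorem}

The reason behind \eqref{main} does not depend on the type of the singularities. Let $\mathcal H_n$ be the space of holomorphic functions on $\bbC\setminus K$ that are bounded near $K$ and are $O(z^n)$ at infinity, and put
\begin{align*}
N_n(f)=\inf\{\|f-P\|_* : P\in\mathcal H_n\}.
\end{align*}
This is a Nehari problem on $\Omega$. For a disc, an interval and a Jordan region, $N_n(f)$ is the Hankel norm on which the Carath\'eodory--Fej\'er method is based \cite{Tre81,GT82,Ell83}.

\begin{theorem}\label{thm2}
Let $\partial K$ have finite length and let $0<q<1$. There is a sequence $\varepsilon_n\to0$, depending only on $K$ and $q$, such that for every $f$ holomorphic near $K$
\begin{align*}
|E_n(f)-N_n(f)|\le\varepsilon_n\sup_{k\ge0}q^{-k}E_{n+k}(f).
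\end{align*}
In particular, $E_n(f)/N_n(f)\to1$ along a subsequence, unless $f$ agrees on $K$ with a polynomial.
\end{theorem}

We now evaluate \eqref{main} in the problems of Fuchs and Bernstein. For a finite point $a\in\Omega$ let $B_a=\exp(-g(\cdot,a)-i\tilde g(\cdot,a))$ and
\begin{align}\label{Mn}
M_n(a)=\inf\{\|H\|_* : H\text{ bounded and multiplicative},\ |H(a)|=1,\ H\Phi^n/B_a\text{ single-valued}\}.
\end{align}
Let $\rho_+$ and $\rho_-$ be the densities, with respect to length, of the harmonic measure at $a$ on the two sides of $\partial K$. With $\rho=\rho_++\rho_-$ we put
\begin{align*}
S(a)=\int_{\partial K}\Big(\rho_+\log\frac{\rho}{\rho_+}+\rho_-\log\frac{\rho}{\rho_-}\Big)|dz|\in[0,\log2].
\end{align*}

\begin{corollary}\label{cor1}
Let $\partial K$ have finite length and let $f$ be piecewise entire. Suppose that $A=\{a\}$ and $m(a)=2$, which is automatic if $p=2$ and $f_1\neq f_2$. Let $f_i$ and $f_j$ be the pieces that meet at $a$, and suppose that $J=|f_i(a)-f_j(a)|\ne0$. Then
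\begin{align}\label{fuchs}
E_n(f)=(1+o(1))\,\frac{J\,|B_a'(a)|}{\sqrt{2\pi|(\log\Phi)''(a)|}}\;M_n(a)\;n^{-1/2}e^{-ng(a)}.
\end{align}
Furthermore:
\begin{enumerate}
\item[(i)] If all $K_j$ are closed Jordan regions, then $\log M_n(a)$ is the minimum of $\sum_kg(w_k,a)$ over all systems of at most $p-1$ points $w_k\in\Omega$ with $\sum_k\omega_j(w_k)\equiv n\omega_j(\infty)+\omega_j(a)\pmod 1$ for every $j$.
\item[(ii)] If in addition $p=2$ and $\Omega$ is conformally equivalent to $\{e^{-\ell}<|w|<1\}$, then
\[
M_n(a)=\frac{\Theta(x_n+\omega_1(a))}{\Theta(x_n-\omega_1(a))},\qquad \Theta(t)=\sum_{k\in\Z}(-1)^ke^{-\pi^2k^2/\ell+i\pi kt},
\]
where $x_n$ is the fractional part of $n\omega_1(\infty)+\omega_1(a)$.
\item[(iii)] If $p=2$ and $K_2=-K_1$, for instance if $K$ is a symmetric pair of rectifiable arcs, then $a=0$ and $M_n(0)=e^{S(0)}$ for odd $n$.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{cor2}
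Let $p=1$ and let $\partial K$ have finite length. For $a\in\bbC\setminus K$ and $s\in\R\setminus\{0,1,2,\dots\}$,
\begin{align*}
\lim_{n\to\infty}n^{s+1}|\Phi(a)|^{n-1}E_n\big((a-z)^s\big)=\frac{e^{S(a)}}{|\Gamma(-s)|\,(|\Phi(a)|^2-1)}\left|\frac{\Phi(a)}{\Phi'(a)}\right|^s.
\end{align*}
\end{corollary}

Section 2 compares $E_n$ with $N_n$. The lower bound for $E_n$ comes from rescaling the error at two-sided boundary points. The upper bound comes from estimates for measures that annihilate $\mathcal P_n$. The theorems and corollaries are deduced in Section 3.

\section{Estimates}
The letter $C$ denotes constants independent of $n$, and $L_t$ is oriented as the boundary of $G_t$. Fix $t_0>0$ so small that $g$ has no critical point in $\{0<g\le3t_0\}$ and $t_0<\omega_j(\infty)$ for all $j$. For $t\le3t_0$ the set $G_t$ consists of $p$ Jordan domains with analytic boundaries. The function $\log\Phi$ maps the $j$-th component of $G_{3t_0}\setminus K$ conformally onto the cylinder $\{0<\Re\zeta<3t_0\}/2\pi i\omega_j(\infty)\Z$. We write the inverse maps as
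\[
z=\psi(t+i\theta),\qquad 0<t<3t_0,\quad\theta\in X,
\]
where $X$ is the disjoint union of the circles $\R/2\pi\omega_j(\infty)\Z$. Then $g(z)=t$ and $|\psi'|=1/|\nabla g(z)|$. If $F$ is holomorphic and bounded in $\Omega$ near $K$, then $F(\theta)$ denotes the nontangential limit of $F\circ\psi$ at $i\theta$, which exists almost everywhere.

Following Widom \cite{Wid69}, we correct $\Phi^n$ to a single-valued function. For $\lambda\in\R^{p-1}$ let $h_\lambda=\sum_{j<p}\lambda_j\omega_j$ and $W_\lambda=\exp(h_\lambda+i\tilde h_\lambda)$, normalized to be positive at a base point. The period matrix of $\omega_1,\dots,\omega_{p-1}$ is invertible, so the character $\chi_\lambda$ of $W_\lambda$ defines a covering homomorphism $\R^{p-1}\to\Pi$. Choose a bounded sequence $\lambda(n)$ with $\chi_{\lambda(n)}=\chi_\Phi^{-n}$ and put
\begin{align*}
\Psi_n=\Phi^nW_{\lambda(n)},\qquad h_n=h_{\lambda(n)},\qquad\text{so that}\quad|\Psi_n|=e^{ng+h_n}.
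\end{align*}
The function $\Psi_n$ is single-valued and zero-free in $\bbC\setminus K$, with a pole of order $n$ at infinity. Hence $\mathcal H_n=\Psi_nH^\infty(\Omega)$. Each $h_\lambda$ is constant on every $\partial K_j$, and we also regard it as a function on $X$. By reflection, $\Psi_n\circ\psi$ extends holomorphically across $\Re\zeta=0$, and
\begin{align}\label{logder}
(\log\Psi_n\circ\psi)'=n+O(1)\qquad\text{uniformly for }0\le\Re\zeta\le t_0.
\end{align}

Suppose that $\partial K$ has finite length. The Riemann map onto a bounded simply connected domain whose boundary has finite length has its derivative in $H^1$ \cite[Theorem 10.11]{Pom92}. Almost every segment $\theta=\text{const}$ has an image of finite length, because $\psi'$ is square integrable. We can therefore apply this result to images of rectangles. It follows that $\psi$ is continuous up to $\Re\zeta=0$, that $b(\theta)=\psi(i\theta)$ is an absolutely continuous parametrization of $\partial K$, and that $\psi'$ has a finite nonzero nontangential limit $d(\theta)$ almost everywhere.

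\begin{lemma}\label{lem:pieces}
Let $\partial K$ have finite length. There is a set $X_0\subset X$ of full measure which is a countable disjoint union of compact sets $Y$, called \emph{pieces}, each contained in a short arc of $X$, with the following properties.
\begin{enumerate}
\item[(i)] The function $d$ is continuous and nonzero on $Y$. Uniformly for $\theta\in Y$ and for $\xi$ in compact subsets of $\{\Re\xi>0\}$,
\[
n\,\frac{\psi(i\theta+\xi/n)-b(\theta)}{d(\theta)}\to\xi,\qquad\text{and}\qquad b(\theta)+d(\theta)\frac\xi n=\psi\Big(i\theta+\frac{\xi+o(1)}n\Big).
\]
\item[(ii)] The map $b$ is bi-Lipschitz on $Y$, and $b(\theta')-b(\theta)=i(\theta'-\theta)(d(\theta)+o(1))$ uniformly as $|\theta'-\theta|\to0$ in $Y$.
\item[(iii)] Every $\theta\in X_0$ has at most one \emph{partner} $\theta^*\in X_0\setminus\{\theta\}$ with $b(\theta^*)=b(\theta)$. If it exists, then $d(\theta)/d(\theta^*)<0$.
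\end{enumerate}
\end{lemma}
\begin{proof}
By Egorov's theorem, almost all of $X$ is covered by countably many compact sets on which $\psi'(i\theta+\zeta)\to d(\theta)\ne0$ uniformly as $\zeta\to0$ in each of the sectors $|\Im\zeta|\le k\Re\zeta$, $k=1,2,\dots$. On such a set $d$ is continuous. Integrating $\psi'$ along a segment gives the first relation in (i), and the second follows from it by Rouch\'e's theorem. Integrating along the two segments that join $i\theta$ and $i\theta'$ to $|\theta'-\theta|+i\theta$ gives the relation in (ii). Thus $b$ is bi-Lipschitz on subsets of small diameter. These properties pass to compact subsets, so the pieces can be chosen small and disjoint.

Let $b(\theta)=b(\theta^*)$ with $\theta\ne\theta^*$. If there were a $v$ with $\Re(v/d(\theta))>0$ and $\Re(v/d(\theta^*))>0$, then by (i) the point $b(\theta)+v/n$ would have two preimages under $\psi$ for large $n$. Hence $d(\theta)/d(\theta^*)<0$. Three numbers cannot have pairwise negative quotients, which proves (iii).
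\end{proof}

By (ii), the map $\theta\mapsto\theta^*$ is bi-Lipschitz between the relevant parts of any two pieces, and length on $b(Y)$ corresponds to $|d(\theta)|\,d\theta$. The boundary values $F_\pm$ at $b(\theta)$ are by definition $F(\theta)$ and $F(\theta^*)$. Thus \eqref{norm} reads
\begin{align*}
\|F\|_*=\operatorname*{ess\,sup}_{\theta\in X_0}\big(|F(\theta)|+|F(\theta^*)|\big),
\end{align*}
where the second term is omitted if $\theta$ has no partner.

The next lemma solves \eqref{Mn} when the character is left free. For a smooth arc and $a=\infty$ it is proved in \cite{BERW26}. On a smooth arc, the outer function below also determines the $L^2$ asymptotics, see \cite{Alp22} for $a=\infty$ and \cite{Buc25} for finite $a$.

\begin{lemma}\label{lem:entropy}
Let $\partial K$ have finite length. Every bounded multiplicative function $H$ on $\Omega$ satisfies $\|H\|_*\ge e^{S(a)}|H(a)|$. Equality holds for the outer function with boundary moduli $|H_\pm|=\rho_\pm/\rho$.
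\end{lemma}
\begin{proof}
Let $\omega$ be the harmonic measure at $a$, as a probability measure on $X$, and let $w$ be the function on $X$ with $w_\pm=\rho_\pm/\rho$. Then $\int\log w\,d\omega=-S(a)$. By subharmonicity and Jensen's inequality,
\[
\log|H(a)|+S(a)\le\int_X\log\frac{|H|}{w}\,d\omega\le\log\int_{\partial K}(|H_+|+|H_-|)\rho\,|dz|\le\log\|H\|_*.
\]
If $\log|H|$ is the harmonic extension of $\log w$, both ends of this chain vanish.
\end{proof}

We begin the comparison with the lower bound. It says that the two sides cannot cancel each other in the limit. In the following statements, $n$ may be restricted to a subsequence.

\begin{proposition}\label{prop:lower}
Let $\partial K$ have finite length and $0<\tau\le t_0$. Let $u_n$ be holomorphic in $G_\tau$ with $|u_n|\le Ce^{ng}$. Suppose that $h_n\to h$ and that $u_n/\Psi_n\to F$ locally uniformly in $G_\tau\setminus K$. Then
\[
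\|e^hF\|_*\le\liminf_{n\to\infty}\|u_n\|_K.
\]
\end{proposition}
\begin{proof}
We may assume that $\|u_n\|_K\to E$. Since $|u_n|e^{-ng}$ is subharmonic in $G_\tau\setminus K$,
\begin{align}\label{maxpr}
|u_n|e^{-ng}\le\|u_n\|_K+Cg/\tau\qquad\text{in }G_\tau.
\end{align}
Hence $e^h|F|\le E$ almost everywhere on $X$, which settles the points without a partner.

Now let $\theta$ have a partner, and write $b=b(\theta)$, $d=d(\theta)$ and $c=c(\theta)=-d/d(\theta^*)>0$. Lemma \ref{lem:pieces}(i), applied at $\theta$ and at $\theta^*$, gives
\begin{align}\label{blowup}
ng(b+d\xi/n)\to\max\{\Re\xi,-c\Re\xi\}
\end{align}
locally uniformly for $\Re\xi\ne0$. In particular, $g(b+d\xi)\le C_\theta|\xi|$ on the four rays $|\Re\xi|=|\Im\xi|$. These rays cut the unit disc into four sectors. In each of them, the maximum principle bounds the subharmonic function $g(b+d\xi)$ by a multiple of $|\Re\xi|$ or of $|\Im\xi|$. So the left-hand side of \eqref{blowup} is locally bounded in all of $\bbC$. By \eqref{maxpr}, the functions $u_n(b+d\xi/n)$ form a normal family, and every limit $U$ is an entire function with
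\[
|U(\xi)|\le E\exp\max\{\Re\xi,-c\Re\xi\}.
\]
Put $\sigma=(1+c)/2$ and $V(x)=U(ix)e^{-i(1-c)x/2}$, so that $|V(x)|\le Ee^{\sigma|\Im x|}$. We use the inequality of Duffin and Schaeffer \cite[Section 6.2]{Boa54}: an entire function of exponential type at most $\sigma$ that is real and bounded by $E$ on $\R$ is bounded by $E\cosh(\sigma\Im x)$. Given $y>0$, we apply it at $x=iy$ to $\frac12\big(e^{i\phi}V(x)+\overline{e^{i\phi}V(\bar x)}\big)$, with $\phi$ chosen so that the two terms have the same argument there. This gives $|V(iy)|+|V(-iy)|\le2E\cosh\sigma y$, and therefore
\[
|U(y)|e^{-y}+|U(-y)|e^{-cy}\le E(1+e^{-y}).
\]
In terms of $F_n=(u_n/\Psi_n)\circ\psi$, and again by Lemma \ref{lem:pieces}(i), we have shown that
\begin{align}\label{twopoint}
\limsup_{n\to\infty}\,e^{h(\theta)}\big(|F_n(i\theta+y/n)|+|F_n(i\theta^*+c(\theta)y/n)|\big)\le E(1+e^{-y}).
\end{align}

The functions $F_n$ are uniformly bounded, and their Laurent coefficients converge to those of $F\circ\psi$. Hence $\theta\mapsto F_n(i\theta+y/n)$ converges weak-$*$ in $L^\infty(X)$ to $F(\theta)$ for every $y>0$. The same is true if $y$ is a measurable function of $\theta$ that is bounded above and away from zero. Indeed, $|F_n'(\zeta)|\le C/\Re\zeta$ for $\Re\zeta\le\tau/2$, so we can approximate $y$ uniformly by simple functions.

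Let $Y'$ be a measurable subset of a piece whose points have their partners in one other piece. Then $c$ is bounded above and away from zero on $Y'$, and $\theta\mapsto\theta^*$ is bi-Lipschitz. So the two values of $F_n$ in \eqref{twopoint} converge weak-$*$ on $Y'$ to $F(\theta)$ and $F(\theta^*)$. Weak lower semicontinuity of the $L^1$ norm, Fatou's lemma and \eqref{twopoint} give
\[
\int_{Y'}e^h\big(|F(\theta)|+|F(\theta^*)|\big)\,d\theta\le E(1+e^{-y})|Y'|.
\]
Since $y$ and $Y'$ are arbitrary, the result follows.
\end{proof}

For the upper bound we pass to the dual problem. For a complex measure $\mu$ on $K$ let $\hat\mu(z)=\int(z-x)^{-1}d\mu(x)$. The first estimate holds without any assumption on $\partial K$. The level curve $L_{1/n}$ is a familiar tool on general continua, see for example \cite{And17}. We combine it with the kernel that Jones \cite{Jon83} constructed for the $\bar\partial$-equation.

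\begin{lemma}\label{lem:H1}
There are $C$ and $n_0$, depending only on $K$, with the following property. If $n\ge n_0$ and $\mu$ annihilates $\mathcal P_n$, then $\eta=\Psi_n\hat\mu$ is holomorphic in $\Omega$, is $O(z^{-2})$ at infinity, and
\[
\int_{L_t}|\eta|\,|dz|\le C\|\mu\|,\qquad 1/n\le t\le t_0.
\]
\end{lemma}
\begin{proof}
The first two assertions hold because $\hat\mu(z)=O(z^{-n-2})$. Let $I(t)=\int_{L_t}|\hat\mu||dz|$ and $I_\eta(t)=\int_{L_t}|\eta||dz|$. Then $I_\eta(t)$ is comparable to $e^{nt}I(t)$. It is convex in $t$, being the integral over $\Re\zeta=t$ of the subharmonic function $|(\eta\circ\psi)\psi'|$. Cauchy's formula outside $L_s$ gives $I_\eta(2t_0)\le CI_\eta(s)$ for $s\le t_0$. Thus
\begin{align}\label{monotone}
I_\eta(t)\le CI_\eta(s),\qquad0<s\le t\le t_0.
\end{align}
We claim that, in the opposite direction,
\begin{align}\label{reverse}
I(s)\le4e^4\,\frac ts\,\big(2\pi\|\mu\|+I(t)\big),\qquad0<2s\le t\le t_0.
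\end{align}
Take $s=1/n$ and $t=T/n$. Then \eqref{monotone} and \eqref{reverse} give $I(1/n)\le CT\|\mu\|+CTe^{-T}I(1/n)$. For a large fixed $T$ and $n\ge T/t_0$, the last term can be absorbed. So $I_\eta(1/n)\le C\|\mu\|$, and the lemma follows from \eqref{monotone}.

To prove \eqref{reverse}, let $D$ be a component of $G_t$, with Green function $g_D$. Let $z\mapsto z'$ be a conformal map of $D$ onto the unit disc. It is analytic across $\partial D$. The measure $d\sigma=|\nabla g||dz|/2\pi$ on $L_s\cap D$ is the Riesz measure of $\max\{g,s\}$ in $D$. Therefore
\begin{align}\label{potential}
\int g_D(z,w)\,d\sigma(w)=t-\max\{g(z),s\}\le t,\qquad z\in D.
\end{align}
For $x\in L_s\cap D$ and $z\in\overline D$ define
\[
v_x(z)=\int_{|w'|\ge|x'|}\frac{1+\overline{w'}z'}{1-\overline{w'}z'}(1-|w'|^2)\,d\sigma(w),\qquad
k(x,z)=\Big(\frac{1-|x'|^2}{1-\overline{x'}z'}\Big)^2\exp\frac{v_x(x)-v_x(z)}t.
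\]
The kernel $k$ is holomorphic in $z$, and $k(x,x)=1$. For $|w'|\ge|x'|$ we have $1-|w'x'|^2\le2(1-|x'|^2)$. Hence, by \eqref{potential},
\[
\Re v_x(x)\le2\int\frac{(1-|x'|^2)(1-|w'|^2)}{|1-\overline{w'}x'|^2}\,d\sigma(w)=2\int\big(1-e^{-2g_D(x,w)}\big)\,d\sigma(w)\le4t.
\]
Fix $z$, and put $d\sigma_z(w)=(1-|w'|^2)^2|1-\overline{w'}z'|^{-2}d\sigma(w)$ and $r(x)=\sigma_z\{w:|w'|\ge|x'|\}$. Then $\Re v_x(z)\ge r(x)$, and $\sigma_z\{r\le y\}\le y$ for all $y\ge0$. Consequently
\begin{align}\label{jones}
\int|k(x,z)|\,d\sigma(x)\le e^4\int e^{-r/t}d\sigma_z\le e^4\int_0^\infty e^{-y/t}dy=e^4t.
\end{align}
Inserting the definition of $\hat\mu$ and computing residues, we find
\[
\hat\mu(x)=\int_{K\cap D}\frac{k(x,z)}{x-z}\,d\mu(z)+\frac1{2\pi i}\int_{\partial D}\frac{k(x,z)}{z-x}\,\hat\mu(z)\,dz.
\]
The map $\psi$ is univalent in the disc of radius $s$ around $\psi^{-1}(x)$, and the image of this disc omits $K\cup L_t$. By Koebe's theorem, $|z-x|\ge s/(4|\nabla g(x)|)$ in both integrals. We take absolute values, integrate with respect to $|dx|=2\pi\,d\sigma(x)/|\nabla g(x)|$, use \eqref{jones}, and sum over the components $D$. This gives \eqref{reverse}.
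\end{proof}

If $\partial K$ has finite length, the bound can be made sharp in the limit. Each side is estimated separately, so the two sides do not interact in the dual problem.

\begin{proposition}\label{prop:upper}
Let $\partial K$ have finite length. Let $\mu_n$ annihilate $\mathcal P_n$ with $\|\mu_n\|\le1$. Suppose that $h_n\to h$ and that $\eta_n=\Psi_n\hat\mu_n\to\eta$ locally uniformly in $\Omega$. If $F$ is holomorphic and bounded in $G_\tau\setminus K$ and $0<t<\tau\le t_0$, then
\[
\Big|\frac1{2\pi i}\int_{L_t}F\eta\,dz\Big|\le\|e^hF\|_*.
\]
\end{proposition}
\begin{proof}
Put $\beta_n=(\eta_n\circ\psi)\psi'$ and $\beta=(\eta\circ\psi)\psi'$. By Lemma \ref{lem:H1}, $\beta$ belongs to $H^1$ of the cylinders $0<\Re\zeta<t_0$. It has boundary values $\beta(i\theta)$ in $L^1(X)$, and the expression to be estimated equals $\frac1{2\pi}|\int_XF(\theta)\beta(i\theta)\,d\theta|$. We may assume that $|\mu_n|$ converges weak-$*$ to a measure $\nu$ with $\nu(K)\le1$. We will show that
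\begin{align}\label{local}
\int_Ye^{-h}|\beta(i\theta)|\,d\theta\le2\pi\nu(b(Y))
\end{align}
for every compact subset $Y$ of a piece. By inner regularity, \eqref{local} then holds for Borel subsets of a piece. As $b$ is injective on each piece, summation over the pieces gives
\[
\frac1{2\pi}\int_{X_0}\varphi e^{-h}|\beta(i\theta)|\,d\theta\le\int_K\ \sum_{\theta\in X_0,\ b(\theta)=x}\varphi(\theta)\,d\nu(x)
\]
for every Borel function $\varphi\ge0$. We take $\varphi=e^h|F|$, redefined as zero on a null set so that the sum is at most $\|e^hF\|_*$ for every $x$. This yields the proposition. It remains to prove \eqref{local}.

\emph{A test function.} The function $T_0(Z)=(e^Z-1)^2/Z^2$ belongs to $H^1$ of the left half-plane, and
\[
\|T_0\|_1=\int_\R|T_0(iy)|\,dy=\int_\R T_0(iy)e^{-iy}dy=2\pi.
\]
Polynomials in $(3+Z)/(3-Z)$, multiplied by $(3-Z)^{-2}$, are dense in this space. Given $\varepsilon>0$, we can therefore find a rational function $T(Z)=O(Z^{-2})$, with its only pole at $3$, such that $\|T\|_1\le2\pi+\varepsilon$ and $\int T(iy)e^{-iy}dy=2\pi$. Let
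\[
\cL[\varphi(\xi)]=-\frac1{2\pi i}\int_{|\xi-3|=1}T(\xi)\varphi(\xi)\,d\xi.
\]
Cauchy's formula, and a deformation of the circle into the imaginary axis, show that
\begin{align}\label{functional}
\cL\Big[\frac1{\xi-Z}\Big]=T(Z)\quad\text{for }|Z-3|>1,\qquad\cL[e^{-\xi}]=1.
\end{align}

\emph{Lower semicontinuity.} For large $n$ and $0\le\Re\zeta\le t_0$ put $\Xi_n(\zeta)=\cL[e^{-\xi}\beta_n(\zeta+\xi/n)]$. By \eqref{functional}, $\Xi_n\to\beta$ locally uniformly for $0<\Re\zeta\le t_0$. By Lemma \ref{lem:H1}, the functions $|\Xi_n(i\theta)|^{1/2}$ are bounded in $L^2(X)$. Let $v$ be any of their weak limit points. The subharmonic function $|\Xi_n|^{1/2}$ is at most the Poisson integral of its values on the boundary of the cylinders. Passing to the limit and applying Fatou's theorem, we get $|\beta(i\theta)|^{1/2}\le v(\theta)$ almost everywhere. Weak lower semicontinuity of the norm of $L^2(Y)$ now gives
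\begin{align}\label{lsc}
\int_Y|\beta(i\theta)|\,d\theta\le\liminf_{n\to\infty}\int_Y|\Xi_n(i\theta)|\,d\theta.
\end{align}

\emph{A formula for $\Xi_n$.} Let $m_n(\theta)=\int_{|\xi-3|=2}|\beta_n(i\theta+\xi/n)||d\xi|$. By Lemma \ref{lem:H1}, $\int_Xm_n\,d\theta\le C$. For $|\xi-3|\le3/2$, the function $\xi\mapsto\beta_n(i\theta+\xi/n)$ and its derivative are bounded by $Cm_n(\theta)$. Hence Lemma \ref{lem:pieces}(i) and \eqref{logder} show that, uniformly for $\theta\in Y$ and $|\xi-3|=1$,
\[
\Psi_n(\theta)\,d(\theta)\,\hat\mu_n\big(b(\theta)+d(\theta)\xi/n\big)=e^{-\xi}\beta_n(i\theta+\xi/n)+o(1)m_n(\theta).
\]
Put $Z_n(x,\theta)=n(x-b(\theta))/d(\theta)$ for $x\in K$ and $\theta\in Y$. By Lemma \ref{lem:pieces}(i), these points avoid any given compact subset of $\{\Re Z>0\}$ once $n$ is large. We apply $\cL$ and use \eqref{functional} to obtain
\[
\Xi_n(i\theta)=n\Psi_n(\theta)\int_KT(Z_n(x,\theta))\,d\mu_n(x)+o(1)m_n(\theta).
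\]
Since $|\Psi_n(\theta)|=e^{h_n}$ is constant on $Y$, it follows from \eqref{lsc} that
\begin{align}\label{wn}
\int_Ye^{-h}|\beta(i\theta)|\,d\theta\le\liminf_{n\to\infty}\int_Kw_n\,d|\mu_n|,\qquad w_n(x)=n\int_Y|T(Z_n(x,\theta))|\,d\theta.
\end{align}

\emph{The size of $w_n$.} For large $n$ we have $|T(Z_n)|\le C(1+|Z_n|)^{-2}$. So $w_n\to0$ uniformly on compact subsets of $K\setminus b(Y)$. We claim that $\limsup\|w_n\|_K\le\|T\|_1$. Let $x_n\in K$, and let $\theta_n\in Y$ minimize $|x_n-b(\theta)|$. Then
\[
|x_n-b(\theta)|\ge\max\big\{|x_n-b(\theta_n)|,\tfrac12|b(\theta)-b(\theta_n)|\big\},\qquad\theta\in Y.
\]
Substitute $\theta=\theta_n+y/n$ in the integral $w_n(x_n)$. By Lemma \ref{lem:pieces}(ii), the new integrand is at most $C(1+|y|+|Z_n(x_n,\theta_n)|)^{-2}$. Along a subsequence on which $Z_n(x_n,\theta_n)\to\infty$, we get $w_n(x_n)\to0$. Along a subsequence on which $Z_n(x_n,\theta_n)\to Z\in\bbC$, we have $\Re Z\le0$. Moreover, for fixed $y$, we have $Z_n(x_n,\theta_n+y/n)=Z-iy+o(1)$ whenever $\theta_n+y/n\in Y$. By Fatou's lemma,
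\[
\limsup w_n(x_n)\le\int_\R|T(Z-iy)|\,dy\le\|T\|_1,
\]
which proves the claim.

The right-hand side of the inequality in \eqref{wn} is thus at most $2\pi+\varepsilon$ times the $\nu$-measure of any closed neighborhood of $b(Y)$. Shrinking the neighborhood and letting $\varepsilon\to0$ gives \eqref{local}.
\end{proof}

We now combine the two bounds. Fix $0<\tau\le t_0$. For $f$ holomorphic near $\overline{G_{2\tau}}$ put
\begin{align*}
\cC_nf(z)=\frac1{2\pi i}\int_{L_{2\tau}}\frac{f(x)}{\Psi_n(x)}\frac{dx}{x-z},\quad z\in G_{2\tau},\qquad\qquad\delta_n(f)=\sup_{G_\tau}|\cC_nf|.
\end{align*}
By Cauchy's formula, $f/\Psi_n-\cC_nf$ extends to a function in $H^\infty(\Omega)$. Hence the relation
\begin{align}\label{split}
(f-P)/\Psi_n=\cC_nf-H
\end{align}
is a bijection between $P\in\mathcal H_n$ and $H\in H^\infty(\Omega)$. If $\partial K$ has finite length, it follows that
\begin{align}\label{calN}
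N_n(f)=\cN(h_n,\cC_nf),\qquad\text{where}\quad\cN(h,s)=\inf_{H\in H^\infty(\Omega)}\|e^h(s-H)\|_*.
\end{align}
The quantity $\cN(h,s)$ is continuous under uniform convergence of $h$ and $s$ on $\partial K$.

\begin{proposition}\label{prop:red}
We have $E_n(f)\le C\delta_n(f)$ for large $n$. If $\partial K$ has finite length, there is a sequence $\varepsilon_n\to0$ such that $|E_n(f)-N_n(f)|\le\varepsilon_n\delta_n(f)$ for large $n$. The threshold for $n$, the constant $C$ and the sequence $\varepsilon_n$ depend only on $K$ and $\tau$.
\end{proposition}
\begin{proof}
By the Hahn--Banach theorem, there is a measure $\mu_n$ on $K$ that annihilates $\mathcal P_n$, with $\|\mu_n\|\le1$ and $E_n(f)=\int f\,d\mu_n$. Let $\eta_n=\Psi_n\hat\mu_n$. Since $\eta_n=O(z^{-2})$, the integral of $H\eta_n$ over $L_{\tau/2}$ vanishes for all $H\in H^\infty(\Omega)$. Therefore
\begin{align}\label{dual}
E_n(f)=\frac1{2\pi i}\int_{L_{\tau/2}}f\hat\mu_n\,dz=\frac1{2\pi i}\int_{L_{\tau/2}}(\cC_nf)\,\eta_n\,dz.
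\end{align}
Lemma \ref{lem:H1} gives the first assertion.

For the second, let $f^{(n)}$ be any functions with $\delta_n(f^{(n)})\le1$, and put $s_n=\cC_nf^{(n)}$. By homogeneity it is enough to show that every subsequence has a further subsequence along which $E_n(f^{(n)})-N_n(f^{(n)})\to0$. Let $u_n$ be the difference between $f^{(n)}$ and its best approximant in $\mathcal P_n$, and write $u_n/\Psi_n=s_n-H_n$ as in \eqref{split}. We have $\|u_n\|_K\le C$ by the first assertion. The maximum principle gives $|H_n|\le C$ in $\Omega$, and hence $|u_n|\le Ce^{ng}$ in $G_\tau$. The functions $\eta_n$ associated with $f^{(n)}$ are locally bounded in $\Omega$, by Lemma \ref{lem:H1} and Cauchy's formula. So we may assume that $h_n\to h$, and that $s_n\to s$, $H_n\to H_\infty$ and $\eta_n\to\eta$ locally uniformly. Then $N_n(f^{(n)})\to\cN(h,s)$. Proposition \ref{prop:lower} gives
\[
\liminf E_n(f^{(n)})\ge\|e^h(s-H_\infty)\|_*\ge\cN(h,s).
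\]
On the other hand, \eqref{dual} and Proposition \ref{prop:upper} give, for every $H\in H^\infty(\Omega)$,
\[
\lim E_n(f^{(n)})=\frac1{2\pi i}\int_{L_{\tau/2}}(s-H)\eta\,dz\le\|e^h(s-H)\|_*.
\]
Thus $E_n(f^{(n)})\to\cN(h,s)$ as well.
\end{proof}

\section{Proofs}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
We check that $\kappa$ is well defined, compute $\cC_nf$ by the classical method of Hankel contours, and then apply Proposition \ref{prop:red}.

\emph{Step 1. The exponent.} Let $a\in L_\alpha$. The local formulas for $f$ continue it holomorphically to all other points of $L_\alpha$ near $a$. As $L_\alpha$ is compact, $A$ is finite. If $A$ were empty, $f$ would extend to a neighborhood of $\overline{G_\alpha}$, contrary to the choice of $\alpha$.

The left-hand side of \eqref{trace} is a finite sum of real powers of $-\xi$, each multiplied by a convergent power series in $(-\xi)^{1/m}$. This gives the expansion. Suppose that $D_{a,\sigma}=0$ for all $\sigma\notin\{1,2,\dots\}$. Let $u_k=u(z_k(\xi))$, and take $\varphi=u^l\,du/dz$ in \eqref{trace}. We find that the functions
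\[
\phi_l(\xi)=\frac1{m\xi}\sum_{k=1}^mf(z_k(\xi))\,u_k^{l+1},\qquad l=0,\dots,m-1,
\]
are holomorphic at $\xi=0$. The $u_k$ are the $m$-th roots of $\xi$, so $f=\sum_l\phi_l(u^m)u^{m-1-l}$ in every sector. Hence $a\notin A$. This shows that $\kappa$ exists. By its definition, at least one $R_a$ is nonzero.

\emph{Step 2. Asymptotics of $\cC_nf$.} Fix $\tau\le t_0$ with $2\tau<\alpha$. Let $\varepsilon>0$ be small, so that in particular $g$ has no critical value in $(\alpha,\alpha+2\varepsilon]$. Using the local formulas and the compactness of $L_\alpha$, we continue $f$ along the gradient lines of $g$ to $G_{\alpha+2\varepsilon}$, slit along the arcs $\{u^m\ge0\}$ that start at the points of $A$. In the integral defining $\cC_nf$, we can then replace $L_{2\tau}$ by $L_{\alpha+\varepsilon}$ together with the curves $z_k(\mathcal K)$, for $a\in A$ and $1\le k\le m(a)$. Here $\mathcal K$ runs from $\varepsilon$ to $1/n$ along the lower edge of the positive axis, circles the origin clockwise, and returns to $\varepsilon$ along the upper edge.

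The curve $L_{\alpha+\varepsilon}$ contributes $O(e^{-n(\alpha+\varepsilon)})$, uniformly for $z\in G_\tau$. Since $\Phi(z_k(\xi))=\Phi(a)e^\xi$, the curves at $a$ contribute
\[
\frac{\Phi(a)^{-n}}{2\pi i}\int_{\mathcal K}e^{-n\xi}\sum_\sigma(D_{a,\sigma}\varphi)(-\xi)^{\sigma-1}\,d\xi,\qquad\varphi(x)=\frac1{W_{\lambda(n)}(x)(x-z)}.
\]
These functions $\varphi$ are uniformly bounded in a fixed neighborhood of $a$. So the terms with $\sigma>\kappa$ add up to $O(|\xi|^{\kappa'-1})$ for some $\kappa'>\kappa$, and their integral is $O(n^{-\kappa'})$. For each of the finitely many other terms, Hankel's formula gives
\[
\frac1{2\pi i}\int_{\mathcal K}e^{-n\xi}(-\xi)^{\sigma-1}d\xi=\frac{n^{-\sigma}}{\Gamma(1-\sigma)}+O(e^{-n\varepsilon}).
\]
If $\sigma<\kappa$, then $D_{a,\sigma}=0$ or $1/\Gamma(1-\sigma)=0$. We conclude that
\begin{align}\label{Cn}
n^\kappa e^{n\alpha}\,\cC_nf=R_{\lambda(n),\epsilon(n)}+o(1)\qquad\text{uniformly on }G_\tau,
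\end{align}
where $\epsilon(n)_a=(e^\alpha/\Phi(a))^n$ and
\[
R_{\lambda,\epsilon}(z)=\frac1{\Gamma(1-\kappa)}\sum_{a\in A}\epsilon_aD_{a,\kappa}\Big(\frac1{W_\lambda(\cdot)(\,\cdot\,-z)}\Big).
\]
The function $(W_\lambda(z)/W_\lambda(x)-1)/(x-z)$ is holomorphic in both variables near $(a,a)$. Hence $W_\lambda R_{\lambda,\epsilon}$ has principal part $\epsilon_aR_a$ at $a$. In particular, the rational function $R_{\lambda,\epsilon}$ has a pole in $\Omega$ for every $(\lambda,\epsilon)$.

\emph{Step 3. Conclusion.} For $s$ holomorphic near $K$ put
\[
\cN_0(s)=\inf_{H\in H^\infty(\Omega)}\operatorname*{ess\,sup}_{\theta\in X}|s(\theta)-H(\theta)|.
\]
This needs no assumption on $\partial K$, and $|\cN_0(s)-\cN_0(s')|\le\|s-s'\|_K$. We claim that $\cN_0(R_{\lambda,\epsilon})>0$. Otherwise, a minimizing sequence $H_k$ is bounded in $\Omega$, and $R_{\lambda,\epsilon}-H_k\to0$ on $L_{\tau/2}$ by the two-constants theorem in the cylinders. A limit of the $H_k$ then coincides with $R_{\lambda,\epsilon}$ in $\Omega$, which is impossible because of the pole.

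By \eqref{split} and Proposition \ref{prop:red}, we have $C^{-1}\cN_0(\cC_nf)\le E_n(f)\le C\delta_n(f)$ for large $n$. The parameters $(\lambda(n),\epsilon(n))$ stay in a compact set, so \eqref{Cn} gives \eqref{order} for large $n$. It holds for all $n$ because $E_n(f)>0$.

Let $\partial K$ have finite length. By Step 2, the functions admitted in \eqref{Lambda} for the character $\chi_\lambda$ are exactly $W_\lambda(R_{\lambda,\epsilon}-H)$ with $H\in H^\infty(\Omega)$. Thus
\[
\Lambda(\chi_\lambda,\epsilon)=\cN(h_\lambda,R_{\lambda,\epsilon}).
\]
The right-hand side is continuous in $(\lambda,\epsilon)$, and it is positive because $\cN_0(R_{\lambda,\epsilon})>0$. Since $\lambda\mapsto\chi_\lambda$ is a covering, $\Lambda$ is positive and continuous. Finally, $(\chi_{\lambda(n)},\epsilon(n))=\gamma^n$, so \eqref{main} follows from \eqref{calN}, \eqref{Cn} and Proposition \ref{prop:red}.
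\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm2}}]
Let $D_n=\sup_kq^{-k}E_{n+k}(f)$, which we may assume to be finite, and let $P_j\in\mathcal P_j$ be the best approximants to $f$. Choose $\tau\le t_0$ with $qe^{3\tau}<1$. The Bernstein--Walsh inequality gives
\[
|P_{n+k+1}-P_{n+k}|\le2q^kD_ne^{(n+k+1)g}.
\]
Hence $f-P_n=\sum_{k\ge0}(P_{n+k+1}-P_{n+k})$ extends holomorphically to $G_{3\tau}$, where it is bounded by $CD_ne^{ng}$. It follows that $\delta_n(f-P_n)\le CD_n$, with $C$ depending only on $K$ and $q$. Subtracting $P_n$ changes neither $E_n$ nor $N_n$, so Proposition \ref{prop:red} gives the inequality for large $n$. For the remaining $n$ it holds with $\varepsilon_n=1$, since $0\le N_n\le2E_n$.

For the last assertion, choose $q<1$ with $q^{-n}E_n(f)\to0$, which is possible by the Bernstein--Walsh theorem. A positive sequence that tends to zero has infinitely many terms that are at least as large as all later ones. For these $n$ we have $D_n=E_n(f)$.
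\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor1}}]
Suppose first, for any $f$ of power type, that $A=\{a\}$ and $R_a(z)=c/(a-z)$. Writing $F=H/B_a$ in \eqref{Lambda}, we get
\begin{align}\label{onepole}
\Lambda(\gamma^n)=|c|\,|B_a'(a)|\,M_n(a).
\end{align}
In the present case $u^2=\frac12(\log\Phi)''(a)(z-a)^2+\dots$, and the two solutions of $u^2=\xi$ are $u=\pm i(-\xi)^{1/2}$. So the expansion \eqref{trace} starts at $\sigma=1/2$, with
\[
|D_{a,1/2}\varphi|=\frac{J\,|\varphi(a)|}{\sqrt{2|(\log\Phi)''(a)|}}.
\]
Thus $\kappa=1/2$. Since $\Gamma(1/2)=\sqrt\pi$, formula \eqref{fuchs} follows from \eqref{main} and \eqref{onepole}. If $p=2$, then $g$ has exactly one critical point, and it is simple. This explains why the assumption on $A$ is automatic in that case.

(i) For Jordan regions $b$ is injective, so $\|H\|_*=\sup_\Omega|H|$ and \eqref{Mn} is a conformally invariant problem with a prescribed character. By Widom \cite[Section 5]{Wid69}, for every character the minimum is attained by a function of the form
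\[
H=\prod_kB_{w_k}/|B_{w_k}(a)|
\]
with at most $p-1$ points $w_k\in\Omega\setminus\{a\}$, where $B_\infty=1/\Phi$. Any function of this form has supremum $\exp\sum_kg(w_k,a)$. A positively oriented loop around $K_j$ multiplies $B_w$ by $e^{-2\pi i\omega_j(w)}$. So $H\Phi^n/B_a$ is single-valued exactly when the stated congruences hold.

(ii) If $x_n=0$, the empty system gives $M_n(a)=1$, as asserted. Otherwise we have to minimize $g(w,a)$ on the curve $\omega_1(w)=x_n$, which is a circle in the annulus. Reflect in lines through the origin and apply the maximum principle in a half-annulus. This shows that the minimum lies on the ray opposite to $a$. The annulus is covered by the strip $0<\Im\zeta<1$ through $\zeta\mapsto e^{i\ell\zeta}$, and we may assume that $\omega_1=\Im\zeta$. The Green function of the strip at the points $t+ix$ and $iy$ is
\[
\frac12\log\frac{\cosh\pi t-\cos\pi(x+y)}{\cosh\pi t-\cos\pi(x-y)}.
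\]
We take $x=x_n$ and $y=\omega_1(a)$, and sum over $t=(2k+1)\pi/\ell$, $k\in\Z$. With $Q=e^{-\pi^2/\ell}$ this gives
\[
M_n(a)=\prod_{k\ge0}\frac{1-2Q^{2k+1}\cos\pi(x+y)+Q^{4k+2}}{1-2Q^{2k+1}\cos\pi(x-y)+Q^{4k+2}},
\]
which equals $\Theta(x+y)/\Theta(x-y)$ by Jacobi's triple product identity.

(iii) By symmetry, the critical point is $0$ and $\omega_j(0)=\omega_j(\infty)=1/2$. For odd $n$, the functions admitted in \eqref{Mn} are therefore the single-valued ones. Let $H$ be the outer function of Lemma \ref{lem:entropy}. The harmonic function $\log|H|$ is even, so its fluxes around $K_1$ and $K_2$ are equal. Their sum is zero, and so both vanish. Hence $H$ is single-valued, and Lemma \ref{lem:entropy} gives $M_n(0)=e^{S(0)}$.
\end{proof}

\begin{remark}
For two real intervals, $M_n(a)$ is twice the quotient in (ii). Indeed, $\|H\|_*\le2\sup|H|$. Conversely, if $H(a)=1$, then $\frac12\big(H(z)+\overline{H(\bar z)}\big)$ has the same character and the same value at $a$, and it is bounded by $\frac12\|H\|_*$. With $J=2$, formula \eqref{fuchs} thus recovers \cite[Theorem 1.1]{EY11}. In the arXiv version of that paper, the numerator and denominator of the theta quotient are interchanged. The identity $E_{2k+2}=E_{2k+1}$ for symmetric intervals confirms the order used here.
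\end{remark}

\begin{proof}[\textbf{Proof of Corollary \ref{cor2}}]
Here $\alpha=g(a)$, $A=\{a\}$, $m=1$ and $z_1(\xi)=a+\xi\Phi(a)/\Phi'(a)+O(\xi^2)$. Hence $\kappa=s+1$, and $R_a(z)=c/(a-z)$ with $|c|=|\Phi(a)/\Phi'(a)|^{s+1}/|\Gamma(-s)|$. The domain $\Omega$ is simply connected, so $|B_a'(a)|=|\Phi'(a)|/(|\Phi(a)|^2-1)$, and $M_n(a)=e^{S(a)}$ by Lemma \ref{lem:entropy}. The result follows from \eqref{main} and \eqref{onepole}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Alp22}
G. Alpan. Extremal polynomials on a Jordan arc. \emph{J. Approx. Theory} 276 (2022), Paper No. 105708.

\bibitem{Alp59}
S. Ya. Al'per. Asymptotic values of best approximation of analytic functions in a complex domain. \emph{Uspekhi Mat. Nauk} 14.1 (1959), pp. 131--134.

\bibitem{And17}
V. Andrievskii. On Chebyshev polynomials in the complex plane. \emph{Acta Math. Hungar.} 152 (2017), pp. 505--524.

\bibitem{Ber26}
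S. Bernstein. Le\c cons sur les propri\'et\'es extr\'emales et la meilleure approximation des fonctions analytiques d'une variable r\'eelle. Gauthier-Villars, Paris, 1926.

\bibitem{Boa54}
R. P. Boas. Entire functions. Academic Press, New York, 1954.

\bibitem{Buc25}
B. Buchecker. Szeg\H o's theorem for Jordan arcs. arXiv preprint, September 2025.

\bibitem{BERW26}
B. Buchecker, B. Eichinger, O. Rubin, and A. Wennman. Chebyshev polynomials on a Jordan arc. 2026. arXiv:2608.13445.

\bibitem{Ell83}
S. W. Ellacott. On the Faber transform and efficient numerical rational approximation. \emph{SIAM J. Numer. Anal.} 20 (1983), pp. 989--1000.

\bibitem{EY07}
A. Eremenko and P. Yuditskii. Uniform approximation of $\operatorname{sgn}x$ by polynomials and entire functions. \emph{J. Anal. Math.} 101 (2007), pp. 313--324.

\bibitem{EY11}
A. Eremenko and P. Yuditskii. Polynomials of the best uniform approximation to $\operatorname{sgn}(x)$ on two intervals. \emph{J. Anal. Math.} 114 (2011), pp. 285--315. arXiv:1008.3765.

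\bibitem{Fuc78}
W. H. J. Fuchs. On the degree of Chebyshev approximation on sets with several components. \emph{Izv. Akad. Nauk Armyan. SSR Ser. Mat.} 13 (1978), pp. 396--404.

\bibitem{Fuc80}
W. H. J. Fuchs. On Chebyshev approximation on sets with several components. \emph{Aspects of contemporary complex analysis}. Academic Press, London, 1980, pp. 399--408.

\bibitem{GT82}
M. H. Gutknecht and L. N. Trefethen. Real polynomial Chebyshev approximation by the Carath\'eodory--Fej\'er method. \emph{SIAM J. Numer. Anal.} 19 (1982), pp. 358--371.

\bibitem{Jon83}
P. W. Jones. $L^\infty$ estimates for the $\bar\partial$ problem in a half-plane. \emph{Acta Math.} 150 (1983), pp. 137--152.

\bibitem{Pom92}
Ch. Pommerenke. Boundary behaviour of conformal maps. Springer-Verlag, Berlin, 1992.

\bibitem{Tre81}
L. N. Trefethen. Near-circularity of the error curve in complex Chebyshev approximation. \emph{J. Approx. Theory} 31 (1981), pp. 344--367.

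\bibitem{Wal69}
J. L. Walsh. Interpolation and approximation by rational functions in the complex domain. Fifth edition. American Mathematical Society, Providence, RI, 1969.

\bibitem{Wid69}
H. Widom. Extremal polynomials associated with a system of curves in the complex plane. \emph{Advances in Math.} 3 (1969), pp. 127--232.
\end{thebibliography}
\end{document}
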